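\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{que}{Question}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\dimP}{\dim_{\rm P}}
\newcommand{\dimB}{\overline{\dim}_{\rm B}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\NN}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Intersection theorems for dynamical covering sets]{A Short Proof of the Intersection Theorems for Dynamical Covering Sets}
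\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E(x)$ be the dynamical covering set of an exponentially mixing system with an Ahlfors regular invariant measure. Hu, Li and Xiao gave criteria for $E(x)$ to meet an analytic set $G$ and estimated the Hausdorff and packing dimensions of $E(x)\cap G$. We prove their theorems in full from one second moment estimate, Frostman's lemma and Baire's category theorem. The key step applies Baire's theorem in the complement of a hypothetical small cover of $E(x)\cap G$. Mixing is used only through an upper bound for pair correlations.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\mathscr B,\mu,T,d)$ be a metric measure preserving system (m.m.p.s.): $(X,d)$ is a compact metric space with more than one point, $\mathscr B$ is its Borel $\sigma$-algebra, and $T$ preserves the probability measure $\mu$. How closely a typical orbit approaches the points of $X$ is a classical question. Boshernitzan \cite{Bo} measured the speed at which an orbit returns to its starting point, and Hill and Velani \cite{HV} studied the orbits that enter shrinking balls around a fixed target. Fan, Schmeling and Troubetzkoy \cite{FST} fixed the orbit and let the target vary. Given positive numbers $\ell_n\to0$, this leads to the \emph{dynamical covering set}
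\[
E(x)=\limsup_{n\to\infty}B(T^nx,\ell_n),
\]
where $B(y,r)$ denotes a closed ball.

The size of $E(x)$ was found for the doubling map in \cite{FST}, for expanding Markov maps by Liao and Seuret \cite{Liao}, and on the middle-third Cantor set by Wang, Wu and Xu \cite{WWX}. For exponentially mixing systems with an Ahlfors $s$-regular measure, Hu and Li \cite{HL} showed that its Hausdorff dimension is almost everywhere the \emph{upper Besicovitch--Taylor index}
\[
\alpha=\sup\Big\{t\le s\colon \sum_{n=1}^\infty\ell_n^t=\infty\Big\}.
\]
Hu, Li and Xiao \cite{HLX} then took up two questions about a prescribed set $G\subset X$.

\begin{que}
Does $E(x)$ meet $G$ for a typical $x$?
\end{que}
\begin{que}
What are the dimensions of $E(x)\cap G$?
\end{que}

Their answers involve the following hypotheses.

\begin{definition}
Let $0<s<\infty$. The measure $\mu$ is \emph{Ahlfors $s$-regular} if, for some $c_1\ge1$,
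\[
c_1^{-1}r^s\le\mu(B(y,r))\le c_1r^s\qquad(y\in X,\ 0<r\le\diam X).
\]
\end{definition}

\begin{definition}\label{def:mix}
The system is \emph{exponentially mixing} if, for some $C>0$ and $0<\rho<1$, every ball $B$ and every $F\in\mathscr B$ satisfy
\[
|\mu(B\cap T^{-n}F)-\mu(B)\mu(F)|\le C\rho^n\mu(F)\qquad(n\ge1).
\]
\end{definition}

We write $\dimH$, $\dimP$ and $\dimB$ for the Hausdorff, packing and upper box dimensions, and give the empty set dimension $-\infty$. Condition (C) below is a regularity requirement on $\{\ell_n\}$, recalled in Section 2.

\begin{theorem}[\cite{HLX}]\label{dyn1}
Suppose that the m.m.p.s. is exponentially mixing, that $\mu$ is Ahlfors $s$-regular, and that $\alpha<s$. Fix an analytic set $G\subset X$. For $\mu$-almost every $x$,
\[
E(x)\cap G\ \begin{cases}
=\varnothing&\text{if }\dimP G<s-\alpha,\\
\ne\varnothing&\text{if }\dimH G>s-\alpha,\\
\ne\varnothing&\text{if }\dimP G>s-\alpha\text{ and {\rm(C)} holds.}
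\end{cases}
\]
\end{theorem}

\begin{theorem}[\cite{HLX}]\label{dyn2}
With the same hypotheses, for $\mu$-almost every $x$,
\[
\dimH(E(x)\cap G)\ \begin{cases}
\le\dimP G+\alpha-s&\text{if }\dimP G\ge s-\alpha,\\
=-\infty&\text{if }\dimP G<s-\alpha,\\
\ge\dimH G+\alpha-s&\text{if }\dimH G>s-\alpha.
\end{cases}
\]
If $\dimP G>s-\alpha$ and {\rm(C)} holds, then also $\dimP(E(x)\cap G)=\dimP G$ almost everywhere.
\end{theorem}

\begin{corollary}
If moreover $\dimH G=\dimP G>s-\alpha$, then $\dimH(E(x)\cap G)=\dimH G+\alpha-s$ for $\mu$-almost every $x$.
\end{corollary}

The purpose of this note is to give a short proof of these theorems. The proof in \cite{HLX} builds generalized dyadic cubes \cite{KRS} and estimates the covariances of the events that cubes are hit. It then obtains the Hausdorff dimension from percolation on trees \cite{Lyons}. For the packing dimension it uses the Joyce--Preiss theorem \cite{JP}, a theory of limsup random fractals in metric spaces, and a second, independent covering set.

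None of these tools is needed here. We count the balls that cover a point, and normalize the count to have mean one. Its second moment takes a few lines to estimate (Lemma \ref{moment}). If $E(x)\cap G$ had a very economical cover, a Frostman measure on $G$ would leave some mass uncovered. An energy bound shows that the balls still hit the support of this mass densely, so Baire's theorem produces an uncovered point of $E(x)\cap G$ (Lemma \ref{baire}). The packing dimension follows from the same moment estimate and Baire's theorem.

Section 2 states the results for general random sequences and discusses earlier methods. The proofs occupy Sections 3 and 4, and Section 5 gives two examples.

\section{General results for random sequences}

From now on $\mu$ is an Ahlfors $s$-regular probability measure on $X$, and $\{\ell_n\}$ is a positive sequence tending to $0$, not necessarily monotone, with $\alpha<s$. Thus $\sum_n\ell_n^t$ diverges for $t<\alpha$ and converges for $t>\alpha$.

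Let $\{\xi_n\}_{n\ge1}$ be random points of $X$, each with law $\mu$. We assume that, for some $C>0$ and $0<\rho<1$,
\begin{equation}\label{pair}
\PP(\xi_m\in B,\ \xi_n\in B')\le\big(\mu(B)+C\rho^{n-m}\big)\mu(B')
\end{equation}
for all $m<n$ and all balls $B,B'$. Put
\[
E=\limsup_{n\to\infty}B(\xi_n,\ell_n).
\]

\begin{theorem}\label{hit}
Let $G\subset X$ be analytic. Almost surely, $E\cap G$ is empty if $\dimP G<s-\alpha$, and nonempty if $\dimH G>s-\alpha$.
\end{theorem}

\begin{theorem}\label{haus}
Let $G\subset X$ be analytic. Almost surely,
\[
\dimH(E\cap G)\ \begin{cases}
\le\dimP G+\alpha-s&\text{if }\dimP G\ge s-\alpha,\\
\ge\dimH G+\alpha-s&\text{if }\dimH G>s-\alpha.
\end{cases}
\]
\end{theorem}

Fix $b\in(0,\frac13)$, and for $k\ge1$ set
\[
r_k=b^k,\qquad \mathfrak I_k=\{n\colon b^{k-1}\le\ell_n<b^{k-2}\},\qquad n_k=\#\mathfrak I_k.
\]
The additional condition of \cite{HLX} reads as follows.

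\smallskip
(C)\ \ Some increasing sequence of positive integers $\{k_i\}$ satisfies
\[
\frac{k_{i+1}}{k_i}\to1\qquad\text{and}\qquad\frac{\log n_{k_i}}{\log(1/r_{k_i})}\to\alpha .
\]

\begin{theorem}\label{pack}
Assume {\rm(C)}, and let $G\subset X$ be analytic with $\dimP G>s-\alpha$. Almost surely, $E\cap G$ is nonempty and $\dimP(E\cap G)=\dimP G$.
\end{theorem}

\begin{remark}
For $\xi_n=T^nx$ on $(X,\mathscr B,\mu)$, the left side of \eqref{pair} is $\mu(B\cap T^{-(n-m)}B')$, so Definition \ref{def:mix} gives \eqref{pair}. Hence Theorems \ref{hit}--\ref{pack} contain Theorems \ref{dyn1} and \ref{dyn2}. They also contain the results of \cite[Section 2]{HLX} on exponentially mixing stationary processes: to get \eqref{pair} there, condition on $\{\xi_{n-m+1}\in B'\}$ and use stationarity.
\end{remark}

We close the section by placing our proof among earlier work. For independent centres, results of this type are due to Li, Shieh and Xiao \cite{LSX} on the circle and to J\"arvenp\"a\"a et al.\ \cite{JJKLSX} in Ahlfors regular spaces; see also Bugeaud and Durand \cite{BD}. Li and Suomala \cite{LS} showed that (C) cannot be dropped from Theorem \ref{pack}. The papers \cite{LSX,JJKLSX,HLX} build on Khoshnevisan, Peres and Xiao \cite{KPX}, who pass from hitting probabilities to Hausdorff dimension by fractal percolation. The recent work \cite{HSSZ} also passes through hitting probabilities. For independent centres in $\mathbb R^d$, J\"arvenp\"a\"a, Myllyoja and Seuret \cite{JMS} have another approach, which combines the transfinite iteration of a hitting operator with a lemma of Ekstr\"om, J\"arvenp\"a\"a and J\"arvenp\"a\"a \cite{EJJ}.

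Several of our ingredients are borrowed. The thinning of the indices comes from \cite{HLX}, and the use of a second moment with Baire's theorem to prove that a set is hit comes from \cite{KPX}. Estimating the expected energy of averaged indicator functions is Persson's method \cite{Pe15}. That weak convergence and bounded energies make a limsup set large is a principle of Persson and Reeve \cite{PR}, developed through large intersection classes in \cite{Pe17,HLY}. Eriksson-Bique \cite{EB} gave an elementary treatment of limsup sets by Hausdorff content. The closest statement to our Lemma \ref{baire} is \cite[Lemma 1.4]{EJJ}. It also works on the support of an arbitrary measure, but it requires a sharp asymptotic energy inequality for products of densities, where we need only a bound. What we believe to be new is the category proof of Lemma \ref{baire} and the resulting route to the theorems.

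\section{Proofs of Theorem \ref{hit} and Theorem \ref{haus}}

Write $|D|$ for the diameter of a set, $\HH^u$ for Hausdorff measure, and
\[
I_u(\sigma)=\iint d(y,z)^{-u}\,d\sigma(y)\,d\sigma(z)
\]
for the energy of a finite Borel measure $\sigma$. We quote two standard facts of dimension theory.
\begin{enumerate}
\item[(F)] \emph{Frostman's lemma} (\cite{How}; see also \cite[Chapter 8]{Mat}). If $G\subset X$ is analytic and $0<t<\dimH G$, there is a Borel probability measure $\nu$ with $\supp\nu\subset G$ and $I_t(\nu)<\infty$.
\item[(T)] \emph{Tricot's formula} \cite{Tri}. For $G\subset X$, $\dimP G=\inf\{\sup_j\dimB F_j\colon G\subset\bigcup_{j\ge1}F_j\}$. The sets $F_j$ may be taken closed, since closure does not change $\dimB$.
\end{enumerate}

\subsection{A second moment estimate}

Define the random open sets
\[
A_k=\bigcup_{n\in\mathfrak I_k}\{y\in X\colon d(y,\xi_n)<\ell_n\}.
\]
The sets $\mathfrak I_k$ are disjoint, so $\limsup_kA_k\subset E$. The next lemma is the only place where \eqref{pair} is used.

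\begin{lemma}\label{moment}
Let $\gamma>s-\alpha$. There are an infinite set $\NN\subset\mathbb N$, a summable sequence $\epsilon_k>0$, and bounded random functions $f_k\ge0$ $(k\in\NN)$ vanishing outside $A_k$, such that for all $y,z\in X$,
\begin{equation}\label{two}
\EE f_k(y)=1,\qquad \EE\big[f_k(y)f_k(z)\big]\le1+\epsilon_k+c_1r_k^{-\gamma}\one_{\{d(y,z)\le2r_k\}}.
\end{equation}
Under {\rm(C)}, the set $\NN$ contains $k_i$ for all large $i$.
\end{lemma}

\begin{proof}
Let $\NN$ consist of the $k$ with $r_k\le\diam X$ and $n_k\ge k^2r_k^{\gamma-s}$. The last assertion holds because $\alpha>s-\gamma$. If $\NN$ were finite, then for $s-\gamma<\theta<\alpha$ the series $\sum_kn_kr_k^\theta$ would converge, and hence so would $\sum_n\ell_n^\theta$. Thus $\NN$ is infinite.

For $k\in\NN$, list $\mathfrak I_k$ in increasing order and keep every $k^2$-th element, starting with the first. This leaves a set $J_k$ of $m_k\ge n_k/k^2\ge r_k^{\gamma-s}$ integers, any two of which differ by at least $k^2$. Write $B_y=B(y,r_k)$ and put
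\[
f_k(y)=\frac1{m_k}\sum_{n\in J_k}\frac{\one_{\{\xi_n\in B_y\}}}{\mu(B_y)},\qquad \epsilon_k=Cc_1\rho^{k^2}b^{-ks}.
\]
Then $f_k(y)$ is bounded, is jointly measurable in $y$ and the sample point, and has mean $1$. It vanishes outside $A_k$ because $r_k<\ell_n$ for $n\in J_k$. Finally,
\[
\EE\big[f_k(y)f_k(z)\big]=\frac1{m_k^2}\sum_{m,n\in J_k}\frac{\PP(\xi_m\in B_y,\ \xi_n\in B_z)}{\mu(B_y)\mu(B_z)}.
\]
By \eqref{pair} and Ahlfors regularity, each term with $m\ne n$ is at most $1+\epsilon_k$. Each of the $m_k$ terms with $m=n$ is at most $c_1r_k^{-s}$, and is zero unless $d(y,z)\le2r_k$. Since $m_kr_k^s\ge r_k^\gamma$, we obtain \eqref{two}.
\end{proof}

Integrating \eqref{two} against $\sigma\times\sigma$, where $\sigma$ is a Borel measure of mass at most $1$, gives
\begin{equation}\label{var}
\EE\Big[\Big(\int f_k\,d\sigma-\sigma(X)\Big)^2\Big]\le\epsilon_k+c_1r_k^{-\gamma}\,(\sigma\times\sigma)\{d(y,z)\le2r_k\}.
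\end{equation}

\subsection{Limsup sets in a metric space}

The following lemma is deterministic.

\begin{lemma}\label{baire}
Let $u>0$, let $\nu$ be a Borel probability measure on $X$, and let $A_1,A_2,\dots$ be any open sets. Suppose that finite measures $\nu_k\ll\nu$ with $\nu_k(X\setminus A_k)=0$ satisfy
\begin{enumerate}
\item[(a)] $\liminf_k\nu_k(V)\ge\nu(V)$ for every open set $V$;
\item[(b)] $I_u(\nu)\le M$ and $I_u(\nu_k)\le M$ for all $k$, where $M<\infty$.
\end{enumerate}
Then $L=\supp\nu\cap\limsup_kA_k$ has $\HH^u(L)>0$.
\end{lemma}

\begin{proof}
First, if $I_u(\sigma)\le M$, then any Borel sets $D_i$ satisfy
\begin{equation}\label{cs}
\sigma\Big(\bigcup_iD_i\Big)\le\Big(M\sum_i|D_i|^u\Big)^{1/2}.
\end{equation}
Indeed, we may shrink the $D_i$ to make them disjoint. Then $\sum_iI_u(\sigma|_{D_i})\le M$ and $\sigma(D_i)\le|D_i|^{u/2}I_u(\sigma|_{D_i})^{1/2}$, so the Cauchy--Schwarz inequality gives \eqref{cs}.

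Suppose that $\HH^u(L)=0$. Cover $L$ by open sets $U_i$ with $M\sum_i|U_i|^u<1$, and put
\[
F=X\setminus\bigcup_i\overline{U_i},\qquad S=\supp(\nu|_F).
\]
By \eqref{cs}, $\nu(F)>0$. So $S$ is a nonempty compact subset of $\supp\nu$. It misses every $U_i$, and therefore misses $L$.

Let $V$ be an open set meeting $S$, so that $\nu(V\cap F)>0$. Apply (a) to the open set $V\setminus\bigcup_{i\le m}\overline{U_i}$, which contains $V\cap F$, and apply \eqref{cs} to $\nu_k$ and the sets $\overline{U_i}$ with $i>m$. This gives
\[
\liminf_{k\to\infty}\nu_k(V\cap F)\ge\nu(V\cap F)-\Big(M\sum_{i>m}|U_i|^u\Big)^{1/2},
\]
and the right side is positive for large $m$. Now $\nu_k(X\setminus A_k)=0$, and $\nu_k(F\setminus S)=0$ because $\nu_k\ll\nu$. Hence $A_k$ meets $V\cap S$ for all large $k$.

Thus $S\cap\bigcup_{k\ge j}A_k$ is open and dense in $S$ for every $j$. By Baire's theorem $S$ contains a point of $\limsup_kA_k$. This point lies in $L$, a contradiction.
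\end{proof}

\subsection{Proofs of Theorem \ref{hit} and Theorem \ref{haus}}

We prove the two theorems together, and may assume that $G\ne\varnothing$.

\begin{proof}[Upper bounds]
This is the usual first moment argument. Let $u\ge0$ with $u>\dimP G+\alpha-s$, and choose $t$ with $\dimP G<t<u+s-\alpha$. By (T), $G$ is covered by countably many closed sets $F$ with $\dimB F<t$. For large $n$, such a set is covered by at most $\ell_n^{-t}$ balls of radius $\ell_n$. If $B(\xi_n,\ell_n)$ meets $F$, then $\xi_n$ lies in one of the doubled balls, which has probability at most $c_12^s\ell_n^{s-t}$. Since $u+s-t>\alpha$, the sum
\[
\sum_n\ell_n^u\,\one_{\{B(\xi_n,\ell_n)\cap F\ne\varnothing\}}
\]
has finite expectation, and so is almost surely finite.

If $\dimP G<s-\alpha$, take $u=0$. Only finitely many balls meet each $F$, so $E\cap G=\varnothing$ almost surely. Otherwise $u>0$, and the tails of the sum show that $\HH^u(E\cap F)=0$ for each $F$. Hence $\dimH(E\cap G)\le u$ almost surely, and we let $u$ decrease to $\dimP G+\alpha-s$ along a sequence.
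\end{proof}

\begin{proof}[Lower bounds]
Let $0<u<\dimH G+\alpha-s$, and choose $\gamma>s-\alpha$ with $u+\gamma<\dimH G$. By (F) there is a probability measure $\nu$ with $\supp\nu\subset G$ and $I_{u+\gamma}(\nu)<\infty$. In particular $I_u(\nu)<\infty$. Take $f_k$ from Lemma \ref{moment} and put $d\nu_k=f_k\,d\nu$ for $k\in\NN$. We check the two conditions of Lemma \ref{baire}.

For an open set $V$, inequality \eqref{var} with $\sigma=\nu|_V$ gives
\[
\EE\big[(\nu_k(V)-\nu(V))^2\big]\le\epsilon_k+c_12^{u+\gamma}I_{u+\gamma}(\nu)\,r_k^u .
\]
The right side is summable. So, almost surely, $\nu_k(V)\to\nu(V)$ for every $V$ in a fixed countable base that is closed under finite unions. Every nonempty open set is an increasing union of such sets, and (a) follows.

Next, $r_k^{-\gamma}\one_{\{d(y,z)\le2r_k\}}\le2^\gamma d(y,z)^{-\gamma}$, so \eqref{two} gives
\[
\EE I_u(\nu_k)\le(1+\epsilon_k)I_u(\nu)+c_12^\gamma I_{u+\gamma}(\nu).
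\]
By Fatou's lemma, $\liminf_kI_u(\nu_k)<\infty$ almost surely. Thus (b) holds along a random subsequence, and (a) persists along it.

Lemma \ref{baire} now yields $\HH^u(E\cap G)>0$ almost surely. In particular $E\cap G\ne\varnothing$ and $\dimH(E\cap G)\ge u$. Let $u$ increase to $\dimH G+\alpha-s$ along a sequence.
\end{proof}

\section{Proof of Theorem \ref{pack}}

\begin{proof}[Proof of Theorem \ref{pack}]
Fix $\gamma$ with $s-\alpha<\gamma<\dimP G$. It suffices to show that $\dimP(E\cap G)\ge\gamma$ almost surely. Take $\NN$ and $f_k$ from Lemma \ref{moment}.

\smallskip
(i) \emph{A fixed set $F\subset X$ with $\dimB F>\gamma$ almost surely meets infinitely many $A_k$.}

Let $p(r)$ be the largest size of a subset of $F$ whose mutual distances exceed $2r$. Then
\[
\dimB F=\limsup_{r\to0}\frac{\log p(r)}{\log(1/r)}.
\]
Since $p$ is monotone and $k_{i+1}/k_i\to1$, the upper limit is unchanged if $r$ is restricted to the values $r_{k_i}$. Hence $r_k^\gamma p(r_k)\to\infty$ along a subsequence of $\NN$. For such $k$, let $\sigma$ be the uniform probability measure on $p(r_k)$ points of $F$ with mutual distances greater than $2r_k$. If $A_k$ misses $F$, then $\int f_k\,d\sigma=0$. So \eqref{var} gives
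\[
\PP(A_k\cap F=\varnothing)\le\epsilon_k+\frac{c_1}{r_k^\gamma p(r_k)}\longrightarrow0
\]
along the subsequence. By Fatou's lemma, the event that $A_k$ misses $F$ for all large $k$ is null.

\smallskip
(ii) \emph{Removing the small parts of $G$.}

We use a standard reduction for $\sigma$-ideals; compare \cite{Sol}. As $G$ is analytic, $G=\pi(Y)$ for a Polish space $Y$ and a continuous map $\pi\colon Y\to X$. Let $W_0$ be the union of all open sets $W\subset Y$ with $\dimP\pi(W)\le\gamma$. Countably many of them have the same union, so $\dimP\pi(W_0)\le\gamma$. Hence $Z=Y\setminus W_0$ is a nonempty Polish space. If an open set $W$ meets $Z$, then $\dimP\pi(W)>\gamma$, and so $\dimP\pi(W\cap Z)>\gamma$. Since $\dimB\ge\dimP$,
\begin{equation}\label{large}
\dimB\pi(V)>\gamma\quad\text{for every nonempty relatively open }V\subset Z.
\end{equation}

(iii) \emph{The packing dimension of $E\cap G$.}

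Apply (i) to $F=\pi(V)$ for each nonempty $V$ in a countable base of $Z$. Almost surely, $Z\cap\pi^{-1}(\bigcup_{k\ge j}A_k)$ is open and dense in $Z$ for every $j$, so $Z\cap\pi^{-1}(E)$ is residual in $Z$. On this event $E\cap G\ne\varnothing$. Moreover, if closed sets $F_1,F_2,\dots$ cover $E\cap G$, then the closed sets $Z\cap\pi^{-1}(F_i)$ cover a residual subset of $Z$. By Baire's theorem one of them has nonempty interior in $Z$, and then $\dimB F_i>\gamma$ by \eqref{large}. By (T), $\dimP(E\cap G)\ge\gamma$.
\end{proof}

\section{Applications}

The Gauss map, $\beta$-transformations and the middle-third Cantor set are treated in \cite[Section 6]{HLX}. We add two examples in which \eqref{pair} can be checked by hand. In both, $X=\TT=\mathbb R/\mathbb Z$, $\mu$ is Lebesgue measure, and $s=1$.

\subsection{Lacunary sequences}
Let $q_n$ be positive integers with $q_{n+1}\ge\lambda q_n$ for some $\lambda>1$, and let $\xi_n=q_nx$ with $x$ uniform on $\TT$. For arcs $B,B'$ and $m<n$, the set $\{\xi_m\in B\}$ consists of $q_m$ arcs of length $\mu(B)/q_m$. Each is covered by at most $\mu(B)q_n/q_m+1$ arcs of length $1/q_n$, and in each of these $\{\xi_n\in B'\}$ has measure $\mu(B')/q_n$. Therefore
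\[
\PP(\xi_m\in B,\ \xi_n\in B')\le\big(\mu(B)+q_m/q_n\big)\mu(B'),
\]
which gives \eqref{pair} with $\rho=1/\lambda$. So Theorems \ref{hit}--\ref{pack} apply to $\limsup_nB(q_nx,\ell_n)$. For related results on coverings driven by arithmetic sequences, see \cite[Theorem 1.5]{HSSZ}.

\subsection{Circle rotations}
Let $\xi_n=x+n\theta$ with $(x,\theta)$ uniform on $\TT^2$. For $m\ne n$, the map $(x,\theta)\mapsto(\xi_m,\xi_n)$ is a surjective endomorphism of $\TT^2$, so it preserves Lebesgue measure. The points $\xi_n$ are thus pairwise independent, and \eqref{pair} holds. So Theorems \ref{hit}--\ref{pack} apply to $\limsup_nB(x+n\theta,\ell_n)$, although any two consecutive centres determine all the others.

\end{document}
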